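\documentclass{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Set}{Set}
\DeclareMathOperator{\gSet}{gSet}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\iComp}{iComp}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Cell}{Cell}
\DeclareMathOperator{\Cptd}{Cptd}
\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Full}{Full}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\fwd}{fwd}
\DeclareMathOperator{\linv}{linv}
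\DeclareMathOperator{\rinv}{rinv}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\bdry}{bdry}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{frontmatter}

\title{Unfolding invertible generators by a change of signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We give a short proof of the theorem of Benjamin, Champin and Markakis that
    ordinary computads are coreflective among computads with invertible
    generators, and that the coreflection leaves the generated weak
    \(\omega\)-category unchanged. We observe that the cells of a computad in
    any one dimension are the terms of a many-sorted signature, in the sense of
    universal algebra. A computad and its coreflection have isomorphic
    signatures, hence the same terms. This replaces the mutual recursion on
    cells and morphisms in the original proof.
\end{abstract}

\end{frontmatter}

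\section{Introduction}
\label{sec:intro}

Computads present higher categories by listing generators one dimension at a
time. In infinite dimension, making a generator invertible lengthens this list
considerably: one needs inverses, cells witnessing that they are inverses,
inverses for those witnesses, and so on. For the weak \(\omega\)-categories of
Batanin~\cite{batanin} and Leinster~\cite{leinster}, Benjamin, Champin and
Markakis~\cite{bcm} have introduced computads in which a generator can simply be
declared invertible, all of this data being then supplied by the definition.

Their main theorem says that no new \(\omega\)-categories arise in this way. The
inclusion of ordinary computads has a right adjoint \(R\), and the counit
\(RC\to C\) induces an isomorphism between the generated
\(\omega\)-categories~\cite[Theorem~4.4 and Corollary~4.5]{bcm}. The computad
\(RC\) is easy to describe: every cell of \(C\) that is not a coherence becomes
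a generator. The work lies in the universal property. Cells are built from
morphisms out of pasting diagrams and morphisms are built from cells, so the
original proof lifts both along the counit by a simultaneous structural
recursion, nested inside an induction on the dimension. It establishes existence
and uniqueness of lifts in three cases: a cell that is not a coherence, a
coherence, and a morphism with arbitrary ordinary source.

In this article, we show that this recursion can be dispensed with. Once the
dimensions up to \(n\) are fixed, the \(n\)-dimensional part of a morphism out
of a pasting diagram may be absorbed into the name of an operation. What is left
of the morphism is a finite tuple of \((n+1)\)-cells with prescribed boundaries.
The \((n+1)\)-cells are therefore the terms of a classical many-sorted
signature, whose sorts are the possible boundaries. The inductive hypothesis
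says exactly that the counit is bijective on the sorts and on the operations
arising from coherences, and it is bijective on the remaining constants by
construction. It thus acts on cells as an invertible change of symbols. The
universal property follows at once, because a set of morphisms out of an
ordinary computad is a sum of products of sets of cells.

From~\cite{bcm} we assume only the construction of the categories and functors
that occur in the statement. The description of cells as terms also yields the
initial algebra on which that construction rests, which is obtained there from a
transfinite chain~\cite[Theorem~3.2]{bcm}.

\subsection*{Related Work}

The theorem, the computad \(RC\) and its construction by induction on the
dimension are due to Benjamin, Champin and Markakis~\cite{bcm}, whose proof is
the only earlier one known to us. Our contribution is the argument that \(RC\)
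has the required properties. Their definition extends the inductive computads of
Dean et al.~\cite{dean}, and it has a type-theoretic counterpart~\cite{icatt}.
The motivating example, the coherent walking equivalence, is studied by
Hadzihasanovic et al.~\cite{hlor} for strict \(\omega\)-categories and by Fujii,
Hoshino and Maehara~\cite{fhm} for weak ones.

Viewing cells as terms has a long history. For strict \(\omega\)-categories,
where the terms are subject to equations, see Makkai~\cite{makkai}. The closest
precedent for our Lemma~\ref{lem:terms} is in the work of
Markakis~\cite[Section~2]{markakis}, who justifies his recursive definition of
computads by grouping cells according to their boundaries and writing morphisms
as products of such sets. The lemma is also an instance of two familiar
principles: the reduction of small induction-recursion to indexed
induction~\cite{hancock}, and Beki\'c's elimination of a variable from a
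simultaneous fixed point~\cite{bekic}.

\subsection{Overview of the paper}

Section~\ref{sec:definition} recalls the definitions.
Section~\ref{sec:comparison} contains the whole proof: we identify cells with
terms, construct the coreflection, and deduce the consequences for the generated
\(\omega\)-categories.

\section{Computads with invertible generators}
\label{sec:definition}

\noindent
This section collects the parts of the definition in~\cite[Section~3]{bcm} that
we need. From now on, the word \emph{computad} allows invertible generators.

\subsection{Finite-dimensional computads}

\noindent
Write \(\gSet_n\) for the category of \(n\)-globular sets. The category
\(\iComp_n\) of \(n\)-computads is defined by recursion on \(n\), along with a
functor of cells \(\Cell_n\colon\iComp_n\to\gSet_n\) and its left adjoint
\(\Cptd_n\), which turns the cells of a globular set into ordinary generators.
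For \(n=0\), both categories are \(\Set\) and both functors are the identity.

A \emph{sphere} of an \(n\)-computad \(E\) is a pair of parallel \(n\)-cells,
any two \(0\)-cells being parallel. We denote the set of spheres by \(\Sph(E)\).
A morphism \(g\) acts functorially on cells \(c\) and on spheres \(s\), and we
write \(g(c)\) and \(g(s)\) for the results.

\begin{definition}\label{def:computad}
    An \emph{\((n+1)\)-computad} \(C\) is given by an \(n\)-computad \(C_n\),
    called its \emph{truncation}, sets \(V^C\) and \(U^C\) of \emph{ordinary}
    and \emph{invertible generators}, and functions
    \[
        \phi^C\colon V^C\to\Sph(C_n), \qquad \psi^C\colon U^C\to\Sph(C_n).
    \]
    It is \emph{ordinary} when \(C_n\) is ordinary and \(U^C=\emptyset\); every
    \(0\)-computad is ordinary. The ordinary \(n\)-computads form a full
    subcategory \(\Comp_n\subseteq\iComp_n\).
\end{definition}

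\noindent
The \emph{invertibility set} of a \(0\)-computad is empty, and that of an
\((n+1)\)-computad is \(I(C)=U^C\amalg I(C_n)\amalg I(C_n)\). Each \(i\in I(C)\)
names a cell \(\fwd i\) together with left and right inverses \(\linv i\) and
\(\rinv i\), and it is assigned a sphere \(\beta(i)\in\Sph(C_n)\). On \(U^C\),
the function \(\beta\) is \(\psi^C\). The two copies of \(j\in I(C_n)\), where
\(\fwd j\colon x\to y\), are sent to \((\linv j*\fwd j,\id_y)\) and
\((\fwd j*\rinv j,\id_x)\), with composites written in diagrammatic order. It is
convenient to have one word for all the cells so far mentioned.

\begin{definition}\label{def:atoms}
    The set \(\At(C)\) of \emph{atoms} of an \((n+1)\)-computad consists of the
    formal symbols \(\gen v\) for \(v\in V^C\), and \(\fwd i\), \(\linv i\),
    \(\rinv i\) for \(i\in I(C)\). The \emph{boundary}
    \(\bdry\colon\At(C)\to\Sph(C_n)\) sends \(\gen v\) to \(\phi^C(v)\),
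    \(\fwd i\) to \(\beta(i)\), and both inverses to \(\beta(i)\) with its two
    cells exchanged.
\end{definition}

\noindent
If \(C\) is ordinary, then \(I(C)\) is empty, so the atoms are just the symbols
\(\gen v\).

The other cells are indexed by \emph{Batanin trees}, that is, finite planar
rooted trees. A tree \(B\) of height at most \(n+1\) determines a finite
\((n+1)\)-globular set \(\Pos(B)\), its pasting diagram, and hence an ordinary
computad \([B]=\Cptd_{n+1}\Pos(B)\) with \(V^{[B]}=\Pos(B)_{n+1}\). It also
determines a set \(\Full_n(B)\subseteq\Sph([B]_n)\) of \emph{full} spheres,
whose description will play no role.

\begin{definition}\label{def:cells}
    The \((n+1)\)-cells of an \((n+1)\)-computad \(C\), their boundaries, and
    the morphisms into \(C\) are generated simultaneously by three rules.
    \begin{itemize}[leftmargin=3em]
        \item[(C1)] Every atom \(a\) is a cell, with boundary \(\bdry a\).
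        \item[(C2)] For a tree \(B\) of height at most \(n+1\), a sphere
            \(A\in\Full_n(B)\) and a morphism \(h\colon[B]\to C\), there is a
            \emph{coherence} cell \(\coh_{B,A}[h]\), with boundary \(h_n(A)\).
        \item[(M)] A morphism \(f\colon D\to C\) consists of a morphism
            \(f_n\colon D_n\to C_n\), a cell \(f_V(v)\) with boundary
            \(f_n(\phi^D v)\) for each \(v\in V^D\), and an element
            \(f_U(u)\in I(C)\) with \(\beta(f_U(u))=f_n(\psi^D u)\) for each
            \(u\in U^D\).
    \end{itemize}
    The cells of lower dimension are those of \(C_n\), and morphisms act on them
    through their truncations \(f_n\).
\end{definition}

\noindent
Let \(C(s)\) be the set of \((n+1)\)-cells of \(C\) with boundary
\(s\in\Sph(C_n)\). When \(D\) is ordinary, rule (M) reads
\begin{equation}\label{eq:hom}
    \iComp_{n+1}(D,C)
        = \coprod_{g\colon D_n\to C_n}\ \prod_{v\in V^D} C\bigl(g(\phi^D v)\bigr),
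\end{equation}
and we write its elements as \((g,(c_v)_v)\). We only ever apply or compose
morphisms whose source is ordinary. For such a morphism \(f\), these operations
are defined by
\begin{gather}
    f(\gen v) = f_V(v), \qquad
    f(\coh_{B,A}[h]) = \coh_{B,A}[f\circ h], \label{eq:action}\\
    f\circ\bigl(g,(c_v)_v\bigr) = \bigl(f_n\circ g,\,(f(c_v))_v\bigr).
        \label{eq:composition}
\end{gather}

\subsection{Weak \texorpdfstring{\(\omega\)}{omega}-categories}

\noindent
The category \(\iComp=\iComp_\omega\) is the limit of the categories
\(\iComp_n\) along the truncation functors. Its objects and morphisms are thus
compatible sequences, and \(\Comp=\Comp_\omega\) is the full subcategory on the
sequences of ordinary computads. The adjunctions above assemble into an
adjunction \(\Cptd\dashv\Cell\) between globular sets and \(\iComp\). The
category \(\Cat_\omega\) of \emph{weak \(\omega\)-categories} is the category of
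algebras for the induced monad. The comparison functor
\[
    K\colon\iComp\to\Cat_\omega
\]
sends a computad \(C\) to the \(\omega\)-category it \emph{generates}, whose
underlying globular set is \(\Cell C\).

For ordinary computads all invertibility sets are empty, and the rules above
become those of Dean et al.~\cite{dean}. Since \(\Cptd\) takes values in the
full subcategory \(\Comp\), the monad and the restriction of \(K\) to \(\Comp\)
are theirs as well. They show that the algebras are the \(\omega\)-categories of
Batanin and Leinster.

\section{Comparison with ordinary computads}
\label{sec:comparison}

\noindent
We first attach a signature to each \((n+1)\)-computad, and then obtain the
coreflection by comparing two such signatures.

\subsection{Cells as terms}

\noindent
We use the standard notion of a many-sorted \emph{signature}
\(\Sigma\)~\cite{adj}. It has a set of sorts and a set of symbols. Each symbol
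\(o\) has an output sort and a finite set of argument places \(p\), each with a
sort \(s_{o,p}\). A \emph{term} of sort \(s\) is an expression \(o(t_p)_p\),
where \(o\) has output sort \(s\) and each \(t_p\) is a term of sort
\(s_{o,p}\). In other words, the terms form the initial algebra of the
endofunctor on sort-indexed families of sets given by
\[
    P_\Sigma(X)(s)=\coprod_{o\text{ of output sort }s}\ \prod_p X(s_{o,p}).
\]
An \emph{isomorphism} of signatures \(\theta\) is a bijection on sorts together
with a bijection on symbols, such that \(o\) and \(\theta o\) have the same
places, and the output sort and the sorts of the places are respected. It
\emph{relabels} terms by the recursive formula
\begin{equation}\label{eq:relabel}
    \theta\bigl(o(t_p)_p\bigr)=(\theta o)\bigl(\theta(t_p)\bigr)_p.
\end{equation}
This is a bijection from the terms of sort \(s\) to those of sort \(\theta s\),
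its inverse being relabelling along \(\theta^{-1}\).

\begin{definition}\label{def:signature}
    The \emph{signature} \(\Sigma(C)\) of an \((n+1)\)-computad \(C\) has
    \(\Sph(C_n)\) as its set of sorts, and the following symbols:
    \begin{itemize}
        \item a constant of sort \(\bdry a\) for each atom \(a\);
        \item a symbol \((B,A,g)\) for each \(B\) and \(A\) as in (C2) and each
            morphism \(g\colon[B]_n\to C_n\). Its output sort is \(g(A)\), its
            places are the elements \(p\in V^{[B]}\), and the place \(p\) has
            sort \(g(\phi^{[B]}p)\).
    \end{itemize}
\end{definition}

\begin{lemma}\label{lem:terms}
    The set \(C(s)\) is the set of \(\Sigma(C)\)-terms of sort \(s\). Under this
    identification the atoms are the constants, and
    \[
        \coh_{B,A}\bigl[(g,(c_p)_p)\bigr]=(B,A,g)(c_p)_p.
    \]
\end{lemma}

\begin{proof}
    Substitute~\eqref{eq:hom} for \(D=[B]\) into rule (C2). The rule then takes
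    a triple \((B,A,g)\) and cells \(c_p\in C(g(\phi^{[B]}p))\), and returns a
    cell in \(C(g(A))\). So (C1) and (C2) are the rules forming
    \(\Sigma(C)\)-terms.

    For completeness, we check that this substitution is legitimate. Rules (C1)
    and (C2) build a family of cells \(GY\) from any family of morphisms \(Y\),
    and rule (M) builds a family of morphisms \(HX\) from any family of cells
    \(X\). Here cells are indexed by their boundary, and morphisms by their
    source and truncation. The meaning of Definition~\ref{def:cells} is that
    cells and morphisms form the initial algebra of \((X,Y)\mapsto(GY,HX)\), and
    the substitution says that \(GH\cong P_{\Sigma(C)}\). Let \(W\) be the
    family of terms, and equip \((W,HW)\) with the structure maps \(GHW\to W\)
    and \(\id_{HW}\). A homomorphism \((u,v)\) from it to an algebra
    \((a\colon GY\to X,\ b\colon HX\to Y)\) amounts to a \(GH\)-homomorphism
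    \(u\colon W\to(X,a\circ Gb)\), with \(v=b\circ Hu\). There is exactly one,
    so \((W,HW)\) is initial.
\end{proof}

\subsection{The coreflection}

\begin{theorem}\label{thm:main}
    Let \(0\le n\le\omega\). For every \(n\)-computad \(C\), there are an
    ordinary \(n\)-computad \(RC\) and a morphism \(\varepsilon\colon RC\to C\),
    compatible with truncation, such that:
    \begin{enumerate}[label=(\alph*)]
        \item \(\varepsilon\) is bijective on cells of every dimension;
        \item for every ordinary \(n\)-computad \(D\), composition with
            \(\varepsilon\) is a bijection \(\Comp_n(D,RC)\to\iComp_n(D,C)\).
    \end{enumerate}
    In particular, \(R\) extends to a right adjoint of the inclusion
    \(\Comp_n\hookrightarrow\iComp_n\), with counit \(\varepsilon\).
\end{theorem}

\begin{proof}
    For \(n=0\), take \(\varepsilon=\id_C\). Let now \(C\) be an
    \((n+1)\)-computad, and let \(e\colon RC_n\to C_n\) be the morphism already
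    constructed for \(C_n\). By (a), it is bijective on spheres. Define \(RC\)
    to be the ordinary computad with truncation \(RC_n\) and
    \[
        V^{RC}=\At(C), \qquad \phi^{RC}(a)=e^{-1}(\bdry a).
    \]
    By~\eqref{eq:hom}, the pair \(\varepsilon=(e,(a)_{a\in\At(C)})\) is a
    morphism \(RC\to C\).

    Consider the assignment \(\theta\colon\Sigma(RC)\to\Sigma(C)\) given by
    \[
        s\mapsto e(s), \qquad
        \gen a\mapsto a, \qquad
        (B,A,g)\mapsto(B,A,e\circ g).
    \]
    It respects sorts, by the choice of \(\phi^{RC}\) and because
    \((e\circ g)(s)=e(g(s))\). It is bijective on sorts by (a) for \(e\), on
    atoms by construction, and on the other symbols by (b) for \(e\) with
    \(D=[B]_n\). So \(\theta\) is an isomorphism of signatures. Under
    Lemma~\ref{lem:terms}, equations~\eqref{eq:action}
    and~\eqref{eq:composition} say that
    \[
        \varepsilon(\gen a)=a, \qquad
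        \varepsilon\bigl((B,A,g)(c_p)_p\bigr)
            =(B,A,e\circ g)\bigl(\varepsilon(c_p)\bigr)_p,
    \]
    which is formula~\eqref{eq:relabel} for \(\theta\). Hence \(\varepsilon\)
    acts by relabelling, and
    \begin{equation}\label{eq:fibres}
        \varepsilon\colon RC(s)\longrightarrow C(e(s))
    \end{equation}
    is a bijection for every sphere \(s\). Together with (a) for \(e\), this
    gives (a) for \(\varepsilon\). By~\eqref{eq:composition}, composition with
    \(\varepsilon\) is the map
    \((g,(c_v)_v)\mapsto(e\circ g,(\varepsilon(c_v))_v)\) between two sums of
    products of the form~\eqref{eq:hom}. It is bijective on the indices \(g\) by
    (b) for \(e\), and on each factor by~\eqref{eq:fibres}. This gives (b) for
    \(\varepsilon\).

    For \(n=\omega\), the morphisms \(RC_k\to C_k\) form a compatible sequence,
    which defines \(\varepsilon\colon RC\to C\). Then (a) holds one dimension at
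    a time, and the map in (b) is a limit of bijections. Finally, (b) is the
    universal property of the counit of an adjunction.
\end{proof}

\begin{corollary}\label{cor:same-category}
    For every computad \(C\), the morphism \(K\varepsilon\colon KRC\to KC\) is
    an isomorphism of weak \(\omega\)-categories, natural in \(C\).
\end{corollary}

\begin{proof}
    Its underlying map of globular sets is invertible by
    Theorem~\ref{thm:main}(a), and the inverse of a morphism of algebras for a
    monad is again a morphism of algebras. Naturality is that of the counit.
\end{proof}

\noindent
Consider the weak factorisation system on \(\Cat_\omega\) generated by the free
\(\omega\)-functors on the boundary inclusions
\(\mathbb S^{n-1}\to\mathbb D^n\) of the globes. An \(\omega\)-category is
\emph{cofibrant} if the morphism into it from the initial one lies in the left
class. By a theorem of
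Markakis~\cite[Proposition~19 and Corollary~22]{markakis}, the cofibrant
\(\omega\)-categories are, up to isomorphism, the \(KD\) with \(D\) ordinary.
Taking \(D=RC\), we recover~\cite[Corollary~4.6]{bcm} by the same deduction as
there.

\begin{corollary}\label{cor:cofibrant}
    The \(\omega\)-category \(KC\) is cofibrant for every computad \(C\).
\end{corollary}

\begin{example}\label{ex:walking-equivalence}
    The walking equivalence is the computad \(C\) with two objects, one
    invertible generator between them, and no other generators. The set
    \(I(C_k)\) has \(2^{k-1}\) elements for \(k\ge1\). Therefore \(RC\) has two
    objects and \(3\cdot2^{k-1}\) generators in each dimension \(k\ge1\). In
    dimension one, these are an arrow and its two inverses. In dimension two,
    they are the two cancellation cells and their four inverses.
\end{example}

\begin{remark}\label{rmk:scope}
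    The proof never examines the boundaries \(\beta(i)\) or the fullness
    condition. Invertibility enters only as a supply of extra constants, and a
    signature does not record where its constants come from. The difference
    between \(C\) and \(RC\) is seen by the component \(f_U\) of a morphism,
    which is absent from~\eqref{eq:hom}. This is why \(D\) must be ordinary in
    Theorem~\ref{thm:main}(b): if \(C\) has an invertible generator, there is no
    morphism \(C\to RC\) at all, since the invertibility sets of \(RC\) are
    empty.
\end{remark}

\end{document}
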